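\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fuc{Fu\v c\'\i k\ }
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\ze{\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Oscillations of a suspension bridge]
{Multiple periodic oscillations of a suspension bridge
with arbitrarily stiff cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count time-periodic solutions of the suspension bridge problem
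\begin{gather}
u_{tt}+u_{xxxx}+bu^+=1+h(x,t),\quad |x|<\pi/2,\ t\in\R, \tag{1}\\
u(\pm\pi/2,t)=u_{xx}(\pm\pi/2,t)=0,\quad u(x,t+\pi)=u(x,t), \tag{2}
\end{gather}
where $b$ is the stiffness of the cables and $h$ is a small periodic load.
McKenna and Walter proved in 1987 that there are at least two solutions if
$3<b<15$ and $h$ is even in $x$ and in $t$.
We show that this remains true for every $b>3$, with or without the
symmetry, and that the number of solutions tends to infinity with $b$.
If $h=0$ and $b$ is non-resonant, the number of sign-changing solutions,
counted up to time translation, is asymptotically at least the number of
linear modes crossed by the nonlinearity, which is of order $b^{3/4}$.

The proofs need no information about the \fuc spectrum of the beam
operator. They use a Landesman-Lazer inequality, which holds for every
$b>3$, together with Smith theory and explicit dilations of the sublevel
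sets of a reduced functional.
\end{abstract}

\maketitle

\section{Introduction}\label{intro.sec}

We consider the suspension bridge model of McKenna and Walter \cite{MW},
\begin{gather}
u_{tt}+u_{xxxx}+bu^+=1+h(x,t),\quad |x|<\pi/2,\ t\in\R, \label{eq.eq}\\
u(\pm\pi/2,t)=u_{xx}(\pm\pi/2,t)=0,\quad u(x,t+\pi)=u(x,t), \label{bc.eq}
\end{gather}
where $b>0$ and $u^\pm:=\max\{\pm u,0\}$.
Here $u$ is the downward deflection of a hinged beam, the constant $1$ is
its weight, and $h$ is a small $\pi$-periodic load.
The cables resist extension, with stiffness $b$, and are slack where $u<0$.

Let $\Omega:=(-\pi/2,\pi/2)\times(\R/\pi\Z)$, and write
$\ip{\cdot}{\cdot}$, $\|\cdot\|$ for the inner product and norm of the
real space $L^2(\Omega)$.
Throughout, $X$ is any one of four spaces: $L^2(\Omega)$ itself, or its
subspace of functions which are even in $x$, even in $t$, or even in both.
The last of these is the space used in \cite{MW}.
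Put $e_k(x):=\sin k(x+\pi/2)$, so that $e_1(x)=\cos x$.
The beam operator $L=\partial_t^2+\partial_x^4$, with the conditions
\eqref{bc.eq}, is the self-adjoint operator in $X$ with the orthogonal
basis of eigenfunctions formed by those of the non-zero functions
$e_k(x)\cos 2mt$, $e_k(x)\sin 2mt$ which belong to $X$.
The eigenvalues are
$$
\la_{mk}=k^4-4m^2,\quad m\ge0,\ k\ge1 .
$$
If $\la_{mk}\ne0$ then $|\la_{mk}|\ge k^2+2m$, so the non-zero eigenvalues
have finite multiplicity. The negative ones are $-3,-15,-19,\dots$.
The kernel of $L$ is infinite dimensional unless evenness in $x$ is imposed.
By a solution of \eqref{eq.eq}-\eqref{bc.eq} we mean a solution of
\begin{equation}\label{main.eq}
Lu+bu^+=1+h,\quad u\in D(L)\subset X .
\end{equation}
We call $b$ {\em resonant} if $-b$ is an eigenvalue of $L$ in $X$.

In the doubly even class, \eqref{main.eq} has a unique solution when
$0<b<3$, by the contraction principle.
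Uniqueness is lost once the nonlinearity crosses the first negative
eigenvalue: by \cite{MW}, there are at least two solutions when $3<b<15$
and $h$ is small.
Since this result and the survey of Lazer and McKenna \cite{LM2}, it has
been expected that multiplicity persists for all $b>3$, and that more
solutions appear as more eigenvalues are crossed.
Our main result proves that it does persist and that the number of
solutions tends to infinity. It also removes the symmetry assumptions.

\begin{thm}\label{forced.thm}
Let $b>3$. There exist $\ep,\kappa>0$ such that, for every $h\in X$ with
$\|h\|\le\ep$, the following hold.
\begin{itemize}
\item[(A)] Equation \eqref{main.eq} has at least two solutions, and at
least three if $b$ is non-resonant.
\item[(B)] Equation \eqref{main.eq} has at least $\frac1{18}\log b$
solutions.
\end{itemize}
In each case, all but at most one of the solutions counted change sign and
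satisfy $\|u^-\|\ge\kappa$.
\end{thm}

Since $\kappa$ does not depend on $h$, these are large oscillations, in
which the cables slacken however small the load.

For free oscillations we obtain a much larger number.
Two solutions are {\em geometrically distinct} if they are not time
translates of each other. Let
$$
n(b):=\#\{(m,k): -b<\la_{mk}<0\}
$$
be the number of modes crossed. We will see that
\begin{equation}\label{weyl.eq}
n(b)=\gamma b^{3/4}+O(b^{1/2}),\qquad
\gamma:=\frac12\int_0^\infty\big(\sqrt{1+\xi^4}-\xi^2\big)\,d\xi .
\end{equation}

\begin{thm}\label{free.thm}
Let $X=L^2(\Omega)$ and $h=0$. There is an absolute constant $C$ such
that, for every non-resonant $b>3$, equation \eqref{main.eq} has at least
$$
\max\big\{\lfloor\tfrac12\sqrt{b+1}\rfloor,\ n(b)-Cb^{2/3}\big\}
$$
geometrically distinct, non-stationary, sign-changing solutions.
\end{thm}

When $b$ is resonant and $h=0$ there is trivially a continuum of
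solutions, obtained by adding small eigenfunctions to the equilibrium.
We do not know whether the logarithm in Theorem~\ref{forced.thm} can be
replaced by a power of $b$.

\subsection{Previous results}\label{prev.sec}

The proof in \cite{MW} uses degree theory.
The bound $b<15$ ensures that the homogeneous equation
\begin{equation}\label{hom.eq}
LU+bU^+=0
\end{equation}
has only the trivial solution, which gives a priori bounds and allows the
degree on a large ball to be computed.
In the same range Choi, Jung and McKenna \cite{CJM} found a third solution
by a variational reduction.
Humphreys and McKenna \cite{HM} showed that further solutions are created
as $b$ passes $15$.

For $h=0$, Dr\'abek and Holubov\'a \cite{DH} applied global bifurcation
theory in the symmetric class; see also the survey \cite{DHMN}.
This does not by itself give oscillations for a prescribed large $b$,
because a branch may escape to infinity at any $b$ for which
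\eqref{hom.eq} has a non-trivial solution.
Such values correspond to points of the \fuc spectrum of $L$, which is only
partly understood \cite{NEC}.
Variational methods have given non-trivial free vibrations of asymmetric
and floating beams \cite{LIU,MS}.
Damping and non-constant loads are considered in \cite{AN}, and
multiplicity for suitably chosen periods in \cite{BLM}.

For the corresponding ordinary differential equation the number of
periodic solutions is known to grow with the number of eigenvalues crossed
\cite{DMM,LM1}, but the proofs are specific to that setting.
As far as we know, no lower bound tending to infinity with $b$ was
previously available for \eqref{main.eq}, even when $h=0$, and
multiplicity under small forcing had not been proved for all $b>3$.

Several classical ideas enter our proofs.
The reduction in Section~\ref{red.sec} is a form of the dual variational
method, used for the wave equation in \cite{BCN}, and the kernel of $L$ is
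handled by an inequality of Zygmund \cite{ZYG}.
We detect critical values by showing that a symmetric sublevel set becomes
trivial in a higher one, as in the theory of perturbation from symmetry
\cite{BB}.
The stability of such values is in the spirit of \cite{DL}.
Our functional is not even, and in place of evenness we apply Smith theory
to the successive time translations by $\pi/2,\pi/4,\dots$.

\section{Preliminary results}\label{prelim.sec}

In Sections~\ref{prelim.sec} and~\ref{forced.sec} we fix $b>3$ and assume
that $\|h\|\le1$. Positive constants $c$, $C$ may depend on $b$, but not
on $h$. We write $A:=L+b$ and $X_+:=\{v\in X:v\ge0\}$, and we let $P_0$ be
the orthogonal projection onto $\ker L$.
The next two lemmas are proved in Appendices~\ref{y.app} and~\ref{ker.app}.
The first is a quantitative form of the positivity of the equilibrium,
which was established in \cite{MW}.

\begin{lemma}\label{y.lem}
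The time-independent solution $y\in D(L)$ of $Ay=1$ satisfies
$by(x)\ge\frac13\cos x$.
\end{lemma}

\begin{lemma}\label{ker.lem}
$\|v\|\le C\|v-P_0v\|$ for all $v\in X_+$.
\end{lemma}

\subsection{A finite dimensional reduction}\label{red.sec}

Let $Z\subset X$ be the span of the eigenfunctions with eigenvalues in
$[-b,0)$, and let $P$ be the orthogonal projection onto $Z$.
The space $Z$ is finite dimensional, and its elements have mean zero in $t$.
Let $K$ be the bounded operator equal to $A^{-1}$ on $Z^\perp$ and to $0$
on $Z$, and put
$$
R:=b^{-1}I-K,\qquad y_h:=K(1+h)=y+Kh .
$$
The operator $R$ multiplies an eigenfunction with eigenvalue $\la$ by
$1/b$ if $-b\le\la<0$, and by $\la/(b(\la+b))$ otherwise.
These factors are at least $1/(b(b+1))$ when $\la\ne0$.
Hence, using Lemma~\ref{ker.lem} for the second statement,
\begin{equation}\label{R.eq}
\begin{aligned}
\ip{Rv}{v}&\ge c\|v-P_0v\|^2\ge c\|Pv\|^2, && v\in X,\\
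\ip{Rv}{v}&\ge c\|v\|^2, && v\in X_+ .
\end{aligned}
\end{equation}
For $z\in Z$ we define
\begin{align*}
Q(z,v)&:=\tfrac12\ip{Az}{z}+\ip{z}{v}+\tfrac12\ip{Rv}{v},\quad v\in X,\\
F_h(z)&:=\min_{v\in X_+}\big\{Q(z,v)+\ip{y_h}{v}-\ip{h}{z}\big\},\\
F_\infty(z)&:=\min_{v\in X_+}Q(z,v),
\end{align*}
and we write $F:=F_0$.
By \eqref{R.eq}, the functions being minimized are continuous, convex and
coercive on $X_+$, so the minima are attained, though perhaps not uniquely.
Clearly $F(0)=0$, and $F_\infty(rz)=r^2F_\infty(z)$ for $r\ge0$.

\begin{prop}\label{red.prop}
Let $z\in Z$, and let $v$ be any minimizer defining $F_h(z)$.
\begin{itemize}
\item[$(a)$] The function $g:=z+y_h+Rv$ satisfies $g\ge0$ and
$\ip{g}{v}=0$. Also, $\|v\|\le C(1+\|z\|)$.
\item[$(b)$] $F_h$ has the Lipschitz continuous gradient
$\nabla F_h(z)=Az+Pv-Ph$, and
\begin{equation}\label{euler.eq}
2F_h(z)-\ip{\nabla F_h(z)}{z}=\ip{y_h}{v}-\ip{h}{z}.
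\end{equation}
\item[$(c)$] As $\|h\|\to0$, $F_h\to F$ in $C^1$ on bounded sets.
The function $F_\infty$ is continuous, and
$|F_h(z)-F_\infty(z)|\le C(1+\|z\|)$.
\item[$(d)$] If $\nabla F_h(z)=0$ then $u:=z+y_h-Kv$ solves
\eqref{main.eq}, with $Pu=z$ and $bu^-=v$.
\end{itemize}
\end{prop}

\begin{proof}
$(a)$ Minimality gives $\ip{g}{v}=0$, and $\ip{g}{w}\ge0$ for all
$w\in X_+$. Taking $w=g^-$ shows that $g\ge0$.
The bound follows from $c\|v\|^2\le\ip{Rv}{v}=-\ip{z+y_h}{v}$.

$(b)$ Let $v',g'$ correspond to another pair $z',h'$.
By $(a)$, $\ip{g-g'}{v-v'}\le0$, so \eqref{R.eq} gives
\begin{equation}\label{lip.eq}
c\|P(v-v')\|^2\le\|z-z'\|\,\|P(v-v')\|+\|K(h-h')\|\,\|v-v'\| .
\end{equation}
Take $h'=h$. Then $Pv$ is determined by $z$, and is a Lipschitz function
of it. Put $M(z):=F_h(z)-\frac12\ip{Az}{z}+\ip{h}{z}$.
Using each of $v,v'$ as a competitor in the other problem we get
$$
\ip{z'-z}{Pv'}\le M(z')-M(z)\le\ip{z'-z}{Pv},
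$$
so $\nabla M(z)=Pv$. Since $\ip{g}{v}=0$, we have
$2F_h(z)=\ip{Az}{z}+\ip{z+y_h}{v}-2\ip{h}{z}$, and \eqref{euler.eq} follows.

$(c)$ The above arguments apply to $F_\infty$, with $y_h$ and $h$ replaced
by $0$. Exchanging minimizers and using the bound in $(a)$ gives the
estimate for $F_h-F_\infty$, and also
$|F_h(z)-F(z)|\le C\|h\|(1+\|z\|)$.
The gradients converge by \eqref{lip.eq}, with $z'=z$ and $h'=0$.

$(d)$ We have $u=g-v/b$, where $g,v\ge0$ and $gv=0$ a.e., so $bu^-=v$.
Clearly $u\in D(L)$ and $Pu=z$. Since $Az=P(h-v)$ and $P1=0$,
$$
Au=Az+(I-P)(1+h-v)=1+h-v .
$$
Hence $Lu+bu^+=Au+bu^-=1+h$.
\end{proof}

\subsection{A Landesman-Lazer inequality}

If $U$ is a non-trivial solution of \eqref{hom.eq} then $U^-\ne0$, because
the elements of $\ker A$ have mean zero. Hence
$$
\ip{1}{U}=\ip{y}{AU}=-b\ip{y}{U^-}<0 .
$$
Thus the weight of the beam satisfies a Landesman-Lazer sign condition
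\cite{LL}, of the kind imposed at half-eigenvalues in \cite{GR}.
We will use this condition in the following form, which gives compactness
whether or not \eqref{hom.eq} has non-trivial solutions.

\begin{lemma}\label{LL.lem}
There exist $\ep_0,c_0,C_0>0$ such that if $\|h\|\le\ep_0$ then
\begin{equation}\label{LL.eq}
2F_h(z)-\ip{\nabla F_h(z)}{z}\ge c_0\|z\|-C_0,\quad z\in Z .
\end{equation}
\end{lemma}

\begin{proof}
If not then, by \eqref{euler.eq}, there are $h_n\to0$, $z_n\in Z$ and
minimizers $v_n$ with
$$
\ip{y_{h_n}}{v_n}-\ip{h_n}{z_n}<\|z_n\|/n-n .
$$
The left side is at least $-C(1+\|z_n\|)$, so $r_n:=\|z_n\|\to\infty$.
Along a subsequence, $z_n/r_n\to e\in Z$ with $\|e\|=1$, and
$v_n/r_n\rightharpoonup w\in X_+$.
Dividing by $r_n$ gives $\ip{y}{w}\le0$, so $w=0$ by Lemma~\ref{y.lem}.
The non-negative functions $(z_n+y_{h_n}+Rv_n)/r_n$ therefore converge
weakly to $e$. Hence $e\ge0$, which is impossible since $e\ne0$ has mean
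zero.
\end{proof}

\subsection{Homology of symmetric sets}

For $j\ge0$ let $Z_j$ consist of the elements of $Z$ with period $\pi/2^j$
in $t$, and let $\tau_j$ be the time translation by $\pi/2^{j+1}$.
On functions of period $\pi/2^j$, the map $\tau_j$ multiplies the modes
with $m=2^jm'$ by $(-1)^{m'}$.
So it is an involution of $Z_j$ with fixed space $Z_{j+1}$.
Note that $Z_0=Z$, and $Z_j=\{0\}$ for large $j$.
We call $U\subset Z$ {\em symmetric} if $\tau_j(U\cap Z_j)=U\cap Z_j$ for
all $j\ge0$.

The sublevel sets of $F$ and $F_\infty$ are symmetric.
To see this, let $z\in Z_j$.
Averaging over translations by multiples of $\pi/2^j$ is an orthogonal
projection in $X$ which preserves $X_+$, commutes with $R$, and fixes $z$
and $y$.
Hence the minima defining $F(z)$ and $F_\infty(z)$ may be taken over those
$v\in X_+$ with period $\pi/2^j$.
This set of $v$ is preserved by $\tau_j$, as are $Q$ and $y$.

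From now on $H_*$ denotes singular homology with coefficients in $\Z/2\Z$.

\begin{lemma}\label{smith.lem}
If $V\subset U$ are open symmetric subsets of $Z$, and
$0\in U\setminus V$, then $H_*(U,V)\ne0$.
\end{lemma}

\begin{proof}
This follows from repeated use of Smith's theorem \cite[Chapter~III]{BRE};
we recall the argument.
Take the Fourier coefficients as coordinates on $Z_j$.
Consider the mod~$2$ chains on the closed dyadic cubes of side $2^{-\ell}$,
of all dimensions, contained in $U\cap Z_j$, modulo those contained in $V$.
Let $\cC_j$ be the direct limit of these complexes under subdivision.
As the sets are open, $\cC_j$ computes $H_*(U\cap Z_j,V\cap Z_j)$.

The map $\tau_j$ changes the signs of some coordinates, so each cube either
lies in $Z_{j+1}$ or is moved to a different cube.
With $\rho:=1+\tau_j$ we therefore have an exact sequence of complexes
$$
0\to\rho\,\cC_j\oplus\cC_{j+1}\to\cC_j\xrightarrow{\ \rho\ }\rho\,\cC_j\to0 .
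$$
If $H_*(\cC_j)=0$ then
$H_{i+1}(\rho\,\cC_j)\cong H_i(\rho\,\cC_j)\oplus H_i(\cC_{j+1})$ for all $i$.
The complexes vanish in degrees above $\dim Z$, so downward induction on
$i$ gives $H_*(\cC_{j+1})=0$.
Thus $H_*(U,V)=0$ would imply, on taking $j$ large, that
$H_*(\{0\},\emptyset)=0$, which is false.
\end{proof}

\section{Proof of Theorem \ref{forced.thm}}\label{forced.sec}

By Proposition~\ref{red.prop}$(d)$, distinct critical points of $F_h$ give
distinct solutions of \eqref{main.eq}.
Write $U_a:=\{z\in Z:F(z)<a\}$.
The proof has three steps.
\begin{itemize}
\item[$(i)$] We show that if $H_*(U_{a'},U_a)\ne0$ then, for small $h$,
$F_h$ has a critical value close to the interval $[a,a']$.
\item[$(ii)$] To each mode $\cos x\cos2mt$ with $4m^2-1<b$ we attach such
an interval. Many of these intervals will be disjoint when $b$ is large.
\item[$(iii)$] For non-resonant $b$ we pass to an open subset of the unit
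sphere of $Z$, which yields the third solution in part~(A).
\end{itemize}

\subsection{Stable critical values}

\begin{prop}\label{stable.prop}
Suppose that $a<a'$ and $H_*(U_{a'},U_a)\ne0$, and let $\de>0$.
If $\|h\|$ is sufficiently small then $F_h$ has a critical value in
$[a-\de,a']$.
\end{prop}

\begin{proof}
Singular chains have compact support. So, after decreasing $\de$, we may
suppose that $\de<1$ and that the inclusion
$(U_{a'-2\de},U_{a-2\de})\subset(U_{a'},U_a)$ is non-zero in homology.
By \eqref{LL.eq} there exists $r>0$ such that $\|\nabla F(z)\|\ge c_0/2$
whenever $\|z\|\ge r$ and $F(z)\le a'+1$.
Fix $\chi\in C_c^\infty(Z)$ with $\chi(z)=1$ for $\|z\|\le r$, and let
$G:=F+\chi\,(F_h-F)$.
If $\|h\|$ is small then, by Proposition~\ref{red.prop}$(c)$,
$$
|G-F|<\de,\quad\|\nabla G-\nabla F\|<c_0/4\quad\text{on }Z .
$$
Hence $G$ satisfies the Palais-Smale condition at levels up to $a'$, and
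its critical points at these levels lie in the ball $\|z\|<r$, where
$G=F_h$.
The above inclusion factors through the pair
$(\{G<a'-\de\},\{G<a-\de\})$, so this pair has non-zero homology.
By the deformation lemma, $G$ has a critical value in $[a-\de,a'-\de]$.
\end{proof}

\subsection{Dilations of the sublevel sets}\label{dil.sec}

For any $\ze\in D(L)$ we have $RA\ze=b^{-1}L\ze+P\ze$.
Expanding $Q$ with the help of this relation gives, for $z\in Z$,
$v\in X$ and $s\in\R$,
\begin{equation}\label{Qid.eq}
Q(z-sP\ze,\,v+sA\ze)
=Q(z,v)+\frac sb\ip{L\ze}{v}+\frac{s^2}{2b}\ip{A\ze}{L\ze}.
\end{equation}
In particular, taking $z=v=0$ and $s=1$,
\begin{equation}\label{Finf.eq}
A\ze\ge0\quad\Longrightarrow\quad
2bF_\infty(-P\ze)\le\ip{A\ze}{L\ze}.
\end{equation}

\begin{lemma}\label{dil.lem}
Suppose that $\ze\in D(L)$ satisfies $A\ze\ge0$ and $L\ze\le by$, and that
$$
\al:=\ip{1}{\ze}>0,\qquad\be:=-\frac1{2b}\ip{A\ze}{L\ze}>0 .
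$$
If $0<a<\be$ and
\begin{equation}\label{aprime.eq}
a'\ge a+\frac{(\al+2a)^2}{4(\be-a)},
\end{equation}
then $H_*(U_{a'},U_a)\ne0$.
\end{lemma}

\begin{proof}
For $s\ge0$ put $\si:=1+s$ and $\Phi_s(z):=\si z-sP\ze$.
Let $v$ be a minimizer for $F(z)$, and use $\si v+sA\ze\in X_+$ as a
competitor for $F(\Phi_s(z))$.
We have $\ip{y}{A\ze}=\al$ and $\ip{L\ze}{v}\le b\ip{y}{v}$, so
\eqref{Qid.eq} yields
\begin{equation}\label{dil.eq}
\begin{aligned}
F(\Phi_s(z))
&\le\si^2Q(z,v)+\si s\ip{y}{v}-\be s^2+\si\ip{y}{v}+\al s\\
&=(1+s)^2F(z)+\al s-\be s^2 .
\end{aligned}
\end{equation}
It follows that every $\Phi_s$ maps $U_{-\al}$ into itself.
Also, if $z\in U_a$ then
$$
F(\Phi_s(z))<a+(\al+2a)s-(\be-a)s^2 .
$$
The right side is at most $a'$ for all $s$, and is less than $-\al$ for
large $s$.
Thus the inclusion $(U_a,U_{-\al})\subset(U_{a'},U_{-\al})$ is homotopic,
as a map of pairs, to a map with values in $U_{-\al}$.
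It is therefore zero in homology.
But $H_*(U_a,U_{-\al})\ne0$, by Lemma~\ref{smith.lem}, so the exact
sequence of the triple $(U_{a'},U_a,U_{-\al})$ gives the result.
\end{proof}

Now let $m\ge1$ satisfy $D_m:=b+1-4m^2>0$, and define
$$
\theta:=\frac{D_m}{b+1}\in(0,1),\quad
\eta:=\frac1{3(b+1)},\quad
\ze_m:=\eta\cos x\,(\theta+\cos2mt).
$$
This function belongs to each of the four spaces $X$.
By Lemma~\ref{y.lem},
\begin{align*}
A\ze_m&=\eta D_m\cos x\,(1+\cos2mt)\ge0,\\
L\ze_m&=\eta\cos x\,\big(\theta-(4m^2-1)\cos2mt\big)
\le4m^2\eta\cos x\le by .
\end{align*}
The corresponding values of $\al$ and $\be$ are
\begin{equation}\label{albe.eq}
\al_m=\frac{2\pi D_m}{3(b+1)^2}>0,\qquad
\be_m=\frac{\pi(4m^2-1-2\theta)}{48\,b}\,\al_m>0 .
\end{equation}

\begin{prop}\label{window.prop}
Suppose that $0<D_m\le(b+1)/4$. If $\|h\|$ is sufficiently small then
$F_h$ has a critical value in $I_m:=[\al_m/63,\,17\al_m]$.
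\end{prop}

\begin{proof}
Since $\theta\le\frac14$, we have
$4m^2-1-2\theta\ge\frac34(b-1)\ge b/2$, so
$\be_m\ge\pi\al_m/96>\al_m/31$.
With $a=\al_m/62$, the right side of \eqref{aprime.eq} is at most
$$
\Big(\frac1{62}+\frac{62}4\Big(\frac{32}{31}\Big)^2\Big)\al_m<17\al_m .
$$
Now apply Lemma~\ref{dil.lem} and Proposition~\ref{stable.prop}.
\end{proof}

\subsection{Reduction to the unit sphere}

Let
$$
N:=\{e\in Z:\|e\|=1,\ F_\infty(e)<0\}.
$$
This is an open subset of the unit sphere.
It is non-empty, by \eqref{Finf.eq} with $\ze=\ze_1$.
It is also not contractible, since it is homotopy equivalent to the cone
$\{F_\infty<0\}$, and $H_*(Z,\{F_\infty<0\})\ne0$ by
Lemma~\ref{smith.lem}.
We now maximize $F_h$ along rays, as in Nehari's method.

\begin{prop}\label{sphere.prop}
Suppose that $b$ is non-resonant. There exists $a_0>0$ such that the
following holds for all sufficiently small $\|h\|$.
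For each $e\in N$ the function $r\mapsto F_h(re)$, $r\ge0$, attains its
maximum $\La(e)\ge a_0$ at a unique point $r(e)>0$.
The function $\La$ is $C^1$ on $N$, and the sets $\{\La\le a\}$ are compact.
If $e$ is a critical point of $\La$ then $r(e)e$ is a critical point of
$F_h$.
\end{prop}

\begin{proof}
Since $|e_k(x)|\le k\cos x$, Lemma~\ref{y.lem} gives $r_0>0$ such that
$y+z\ge0$ for all $z\in Z$ with $\|z\|=r_0$.
For these $z$ the choice $v=0$ is minimizing, so $F(z)=\frac12\ip{Az}{z}$.
As $b$ is non-resonant, $A$ is positive definite on $Z$.
Hence there exists $a_0>0$ such that $F_h\ge a_0$ on the sphere
$\|z\|=r_0$, for all small $h$.
On the other hand $F_h(0)\le0$ and, by Proposition~\ref{red.prop}$(c)$,
$F_h(re)\to-\infty$ as $r\to\infty$, locally uniformly in $e\in N$.
So the maximum is attained, at some $z=re\ne0$, and is at least $a_0$.

Let $v$ be a minimizer for $F_h(z)$.
Since $\ip{\nabla F_h(z)}{z}=0$, equation \eqref{euler.eq} gives
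$\ip{y_h}{v}-\ip{h}{z}=2F_h(z)$, and hence $Q(z,v)=-F_h(z)$.
Using $\si v$ as a competitor,
$$
F_h(\si z)\le(2\si-\si^2)F_h(z)<F_h(z),\quad 0\le\si\ne1 .
$$
Thus $r(e)$ is unique and, being locally bounded, it is continuous.
The inequalities
$$
F_h(r(e)e')-F_h(r(e)e)\le\La(e')-\La(e)\le F_h(r(e')e')-F_h(r(e')e)
$$
now show that $\La$ is $C^1$, with gradient $r(e)\nabla F_h(r(e)e)$.
(This vector is tangent to the sphere at $e$.)
This proves the assertion about critical points.

Finally, by \eqref{LL.eq},
$\frac{d}{dr}\big(r^{-2}F_h(re)\big)\le-r^{-3}(c_0r-C_0)$.
Integration over $(r,\infty)$ gives
$$
\La(e)\ge F_h(re)\ge r^2F_\infty(e)+c_0r-C_0/2,\quad r>0 .
$$
Since $F_\infty=0$ on the boundary of $N$ in the sphere, and $r$ is
arbitrary, $\La(e)\to\infty$ as $e$ approaches this boundary.
So the sets $\{\La\le a\}$ are compact.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{forced.thm}}

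Below, $\|h\|$ is required to be small finitely many times.
For any $a>0$ we have $H_*(U_a,U_{-a})\ne0$, by Lemma~\ref{smith.lem}.
Hence, by Proposition~\ref{stable.prop}, $F_h$ has a critical point whose
critical value tends to $0$ as $\|h\|\to0$.
The critical values found below are bounded away from zero, uniformly in
$h$, so this point can be added to each count.

\medskip\noindent{\bf Part (A).}
Lemma~\ref{dil.lem}, with $\ze=\ze_1$ and $a=\be_1/2$, together with
Proposition~\ref{stable.prop}, gives a critical value which is at least
$\be_1/4$. So there are two solutions.

Suppose that $b$ is non-resonant.
By the Lusternik-Schnirelmann theorem, a $C^1$ function on a manifold with
compact sublevel sets has at least as many critical points as the category
of the manifold.
Since $N$ is non-empty and not contractible, $\La$ has at least two
critical points.
These give two critical points of $F_h$ with values at least $a_0$, so
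there are three solutions.

\medskip\noindent{\bf Part (B).}
Let $m_0\ge1$ be the integer with $4m_0^2<b+1\le4(m_0+1)^2$.
For any integer $i$ with $1\le i\le m_0/16$,
$$
4im_0\le4i(2m_0-i)<D_{m_0-i}\le4(i+1)(2m_0+1-i)\le16im_0<\frac{b+1}4 .
$$
Let $J\ge0$ be the number of integers $j\ge0$ with $5000^j\le m_0/16$, and
apply Proposition~\ref{window.prop} with $m=m_0-5000^j$ for these $j$.
By \eqref{albe.eq}, consecutive values of $\al_m$ have ratio at least
$1250>63\cdot17$, so the $J$ intervals $I_m$ are disjoint.
Hence there are at least $J+1$ solutions.
Since $5000^{J+1}>5000\,m_0/16>4m_0>\sqrt b$,
$$
J+1>\frac{\log b}{2\log5000}>\frac{\log b}{18}.
$$

\medskip
It remains to estimate the solutions.
Let $z$ be a critical point with $F_h(z)\ge a_1$, where $a_1>0$ does not
depend on $h$, and let $u$ be the corresponding solution.
By \eqref{LL.eq}, $c_0\|z\|\le2F_h(z)+C_0$.
So, for small $\|h\|$, equation \eqref{euler.eq} gives
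$$
b\ip{y_h}{u^-}=2F_h(z)+\ip{h}{z}\ge F_h(z)\ge a_1 .
$$
Thus $\|u^-\|\ge\kappa$, for some $\kappa>0$ independent of $h$.
Taking the inner product of \eqref{main.eq} with $\cos x$ gives
$\ip{u+bu^+}{\cos x}=\ip{1+h}{\cos x}>0$, so $u^+\ne0$ as well.
\hfill$\Box$

\section{Proof of Theorem \ref{free.thm}}\label{free.sec}

In this section $X=L^2(\Omega)$, $h=0$, $b$ is non-resonant, and all
constants are absolute.
Time translation is an orthogonal action of the circle on $Z$, with no
non-zero fixed vector, and it leaves $N$ and $\La$ invariant.
We use the following standard consequence of the $S^1$-index theory
(see \cite{BEN} and \cite[Chapter~6]{MAW}).
\begin{quote}
For such an action, let $N$ be an open invariant subset of the unit sphere
which contains the unit sphere of an invariant subspace of real dimension
$2d$. Then every invariant $C^1$ function on $N$ with compact sublevel sets
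has at least $d$ critical orbits.
\end{quote}
By Propositions~\ref{sphere.prop} and~\ref{red.prop}$(d)$, distinct
critical orbits of $\La$ give geometrically distinct solutions $u$.
These are non-stationary since $Pu\ne0$, and they change sign by the last
paragraph of Section~\ref{forced.sec}.
So it suffices to find large invariant subspaces $W\subset Z$ with
$F_\infty<0$ on $W\setminus\{0\}$.

\subsection{A criterion for negativity}

Put $\mu_{mk}:=4m^2-k^4$. We use complex coordinates $c_{mk}$ on $Z$,
defined by
$$
Az=\operatorname{Re}\sum_{0<\mu_{mk}<b}c_{mk}\,
\mathrm{e}^{2\mathrm{i}mt}e_k(x),
$$
and we write $E(z):=\sum\mu_{mk}|c_{mk}|^2$.
Any subspace defined by complex linear relations, each involving a single
value of $m$, is invariant.

\begin{lemma}\label{neg.lem}
If $0\ne z\in Z$ and $|Az|\le\Gamma\cos x$ on $\Omega$, for a constant
$\Gamma$ with $2\Gamma^2\le E(z)$, then $F_\infty(z)<0$.
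\end{lemma}

\begin{proof}
Let $\ze:=(b+1)^{-1}\Gamma\cos x-z$. Then $A\ze\ge0$ and $-P\ze=z$, so by
\eqref{Finf.eq},
$$
2bF_\infty(z)\le\frac{\pi^2\Gamma^2}{2(b+1)}
-\frac{\pi^2}4\sum\frac{\mu_{mk}}{b-\mu_{mk}}|c_{mk}|^2
\le\frac{\pi^2}4\Big(\frac1{b+1}-\frac1b\Big)E(z)<0 . 
$$
\end{proof}

If $c_{mk}=0$ for all $k>1$ then we may take $\Gamma=\sum_m|c_{m1}|$,
by the Cauchy-Schwarz inequality and the identity
$\sum_{m\ge1}(4m^2-1)^{-1}=\frac12$.
This subspace has complex dimension $\lfloor\frac12\sqrt{b+1}\rfloor$,
which proves the first bound in Theorem~\ref{free.thm}.

\subsection{Counting the modes}

Let $s\ge1$. For a given $k$, the number of $m$ with $0<\mu_{mk}<s$ is
$\frac12(\sqrt{k^4+s}-k^2)+O(1)$, and it is zero if $k^2\ge s$.
The function $k\mapsto\sqrt{k^4+s}-k^2$ is decreasing and is bounded by
$\min\{\sqrt s,\,s/k^2\}$.
Comparing the sum over $k$ with an integral gives \eqref{weyl.eq}.

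We also need the bound
\begin{equation}\label{freq.eq}
\#\{m:0<\mu_{mk}<s\ \text{for some }k\}\le Cs^{2/3}.
\end{equation}
If $m>s^{2/3}$ and $\mu_{mk}<s$ then $k>s^{1/3}$.
For each $k$ there are at most $s/k^2$ admissible values of $m$, because
$2m-k^2=\mu_{mk}/(2m+k^2)$ is a positive integer less than $s/k^2$.
Summing over $k>s^{1/3}$ proves \eqref{freq.eq}.

\subsection{Conclusion of the proof of Theorem~\ref{free.thm}}

Let $j_0$ be a positive integer, to be chosen.
For each $j\ge j_0$ with $2^j<b$, consider the pairs $(m,k)$ with
$$
2^j\le\mu_{mk}<\min\{2^{j+1},b\}.
$$
For fixed $m$, the values of $k$ of a given parity form an arithmetic
progression with difference $2$.
Cut each progression into {\em blocks} of $d_j:=\lceil2^{j/12}\rceil$
consecutive terms, the last block being possibly shorter.
By \eqref{weyl.eq} and \eqref{freq.eq}, the number of blocks belonging to
$j$ is at most
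$$
C2^{3j/4}/d_j+C2^{2j/3}\le C2^{2j/3}.
$$
Let $W$ be the invariant subspace on which $c_{mk}=0$ whenever
$\mu_{mk}<2^{j_0}$, and the coefficients in each block have sum zero. Then
\begin{equation}\label{dimW.eq}
\dim_{\mathbb C}W\ge n(b)-n(2^{j_0})-Cb^{2/3}.
\end{equation}

Let $z\in W$. Consider a block $B$ belonging to $j$, with terms
$k_1<\dots<k_d$ and coefficients $c_1,\dots,c_d$.
Put $|c|_B^2:=\sum_l|c_l|^2$ and $S_l:=c_1+\dots+c_l$.
We have $S_d=0$ and $|S_l|\le d_j^{1/2}|c|_B$, and also
$|e_k-e_{k+2}|\le2\cos x$ for every $k$.
Summation by parts gives
$$
\Big|\sum_{l=1}^dc_le_{k_l}\Big|
=\Big|\sum_{l=1}^{d-1}S_l\,(e_{k_l}-e_{k_l+2})\Big|
\le2d_j^{3/2}|c|_B\cos x .
$$
Hence $|Az|\le\Gamma\cos x$, with
$\Gamma:=\sum_j\sum_B2d_j^{3/2}|c|_B$.
By the Cauchy-Schwarz inequality,
$$
\Gamma^2\le C\Big(\sum_{j\ge j_0}2^{2j/3}d_j^3\,2^{-j}\Big)E(z)
\le C2^{-j_0/12}E(z).
$$
We fix $j_0$, independently of $b$, so that $C2^{-j_0/12}\le\frac12$.
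Then $F_\infty<0$ on $W\setminus\{0\}$, by Lemma~\ref{neg.lem}, and
\eqref{dimW.eq} gives the second bound in Theorem~\ref{free.thm}.
\hfill$\Box$

\appendix

\section{Proof of Lemma~\ref{y.lem}}\label{y.app}

Write $b=4\omega^4$ with $\omega>0$, and put $\nu:=(1+\mathrm{i})\omega$.
Since $\nu^4=-b$ and $\nu^2$ is purely imaginary, the solution of
$y''''+by=1$ with hinged ends is given by
$$
by(x)=1-\operatorname{Re}\varphi(x),\qquad
\varphi(x):=\frac{\cosh\nu x}{\cosh(\nu\pi/2)} .
$$
We have $|\cosh\nu x|^2=\Theta(2\omega x)$, where
$$
\Theta(s):=\frac{\cosh s+\cos s}2=\sum_{j\ge0}\frac{s^{4j}}{(4j)!}.
$$
Put $S:=\pi\omega$ and $r:=2|x|/\pi\in[0,1]$.
Then $S^4=\pi^4b/4>72$, so $\Theta(S)>4$.
The series also shows that $\Theta(rS)\le1+r^4(\Theta(S)-1)$. Therefore
$$
|\varphi(x)|^2=\frac{\Theta(rS)}{\Theta(S)}\le1-\tfrac34(1-r^4),
$$
and so
$$
by(x)\ge1-|\varphi(x)|\ge\tfrac38(1-r^4)\ge\tfrac38(1-r^2)
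\ge\tfrac38\cos x .
$$
The last step follows from the product formula for the cosine.
\hfill$\Box$

\section{Proof of Lemma~\ref{ker.lem}}\label{ker.app}

We first show, by the argument of \cite{ZYG}, that
\begin{equation}\label{L4.eq}
\|\psi\|_{L^4}\le C\|\psi\|,\quad\psi\in\ker L .
\end{equation}
By density, it suffices to consider finite sums of eigenfunctions.
Such a function can be written as $\psi=\psi_++\psi_-$, where
$$
\psi_\pm=\sum_{k\in2\Z\setminus\{0\}}a_k^\pm\,
\mathrm{e}^{\mathrm{i}(kx\pm k^2t)},\qquad
\pi^2\sum_k\big(|a_k^+|^2+|a_k^-|^2\big)=\|\psi\|^2 .
$$
The numbers $k+l$ and $k^2+l^2$ determine the unordered pair $\{k,l\}$.
So each Fourier coefficient of $\psi_\pm^2$ is a sum of at most two
products $a_k^\pm a_l^\pm$.
Hence $\|\psi_\pm\|_{L^4}^4\le2\pi^2(\sum_k|a_k^\pm|^2)^2$, which proves
\eqref{L4.eq}.

Now let $v\in X_+$. By \eqref{L4.eq},
$\|P_0v\|^2=\ip{v}{P_0v}\le C\|v\|_{L^{4/3}}\|P_0v\|$, so H\"older's
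inequality gives
$$
\|P_0v\|^2\le C\|v\|_{L^{4/3}}^2\le C\|v\|_{L^1}\|v\| .
$$
Since $v\ge0$ and $P_0v$ has mean zero,
$\|v\|_{L^1}=\ip{v-P_0v}{1}\le\pi\|v-P_0v\|$. Therefore
$$
\|v\|^2=\|v-P_0v\|^2+\|P_0v\|^2\le C\|v-P_0v\|\,\|v\|,
$$
which proves the lemma.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AN} Y. An,
Periodic solutions of a piecewise linear beam equation with damping and
nonconstant load,
{\em Electron. J. Differential Equations} (2002), No.~81, 1--12.

\bibitem{BB} A. Bahri, H. Berestycki,
A perturbation method in critical point theory and applications,
{\em Trans. Amer. Math. Soc.} 267 (1981), 1--32.

\bibitem{BEN} V. Benci,
A geometrical index for the group $S^1$ and some applications to the study
of periodic solutions of ordinary differential equations,
{\em Comm. Pure Appl. Math.} 34 (1981), 393--432.

\bibitem{BLM} J. Berkovits, H. Leinfelder, V. Mustonen,
Periodic solutions of nonlinear vibrating beams,
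{\em Abstr. Appl. Anal.} (2003), No.~14, 823--841.

\bibitem{BRE} G. E. Bredon,
{\em Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{BCN} H. Brezis, J.-M. Coron, L. Nirenberg,
Free vibrations for a nonlinear wave equation and a theorem of
P.~Rabinowitz,
{\em Comm. Pure Appl. Math.} 33 (1980), 667--684.

\bibitem{CJM} Q. H. Choi, T. Jung, P. J. McKenna,
The study of a nonlinear suspension bridge equation by a variational
reduction method,
{\em Appl. Anal.} 50 (1993).

\bibitem{DL} M. Degiovanni, S. Lancelotti,
Perturbations of even nonsmooth functionals,
{\em Differential Integral Equations} 8 (1995), 981--992.

\bibitem{DMM} M. del Pino, R. Man\'asevich, A. Mur\'ua,
On the number of $2\pi$ periodic solutions for $u''+g(u)=s(1+h(t))$ using
the Poincar\'e-Birkhoff theorem,
{\em J. Differential Equations} 95 (1992), 240--258.

\bibitem{DH} P. Dr\'abek, G. Holubov\'a,
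Bifurcation of periodic solutions in symmetric models of suspension bridges,
{\em Topol. Methods Nonlinear Anal.} 14 (1999), 39--58.

\bibitem{DHMN} P. Dr\'abek, G. Holubov\'a, A. Matas, P. Ne\v cesal,
Nonlinear models of suspension bridges: discussion of the results,
{\em Appl. Math.} 48 (2003), 497--514.

\bibitem{GR} F. Genoud, B. P. Rynne,
Landesman-Lazer conditions at half-eigenvalues of the $p$-Laplacian,
{\em J. Differential Equations} 254 (2013), 3461--3475.

\bibitem{HM} L. D. Humphreys, P. J. McKenna,
Multiple periodic solutions for a nonlinear suspension bridge equation,
{\em IMA J. Appl. Math.} 63 (1999), 37--49.

\bibitem{LL} E. M. Landesman, A. C. Lazer,
Nonlinear perturbations of linear elliptic boundary value problems at
resonance,
{\em J. Math. Mech.} 19 (1970), 609--623.

\bibitem{LM1} A. C. Lazer, P. J. McKenna,
Large scale oscillatory behaviour in loaded asymmetric systems,
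{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 243--274.

\bibitem{LM2} A. C. Lazer, P. J. McKenna,
Large-amplitude periodic oscillations in suspension bridges: some new
connections with nonlinear analysis,
{\em SIAM Rev.} 32 (1990), 537--578.

\bibitem{LIU} J. Q. Liu,
Free vibrations for an asymmetric beam equation,
{\em Nonlinear Anal.} 51 (2002), 487--497.

\bibitem{MAW} J. Mawhin, M. Willem,
{\em Critical Point Theory and Hamiltonian Systems},
Springer, 1989.

\bibitem{MW} P. J. McKenna, W. Walter,
Nonlinear oscillations in a suspension bridge,
{\em Arch. Rational Mech. Anal.} 98 (1987), 167--177.

\bibitem{MS} A. M. Micheletti, C. Saccon,
Multiple nontrivial solutions for a floating beam equation via critical
point theory,
{\em J. Differential Equations} 170 (2001), 157--179.

\bibitem{NEC} P. Ne\v cesal,
The beam operator and the \fuc spectrum,
in {\em Proceedings of Equadiff 11}, Comenius University Press,
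Bratislava, 2007, 303--310.

\bibitem{ZYG} A. Zygmund,
On Fourier coefficients and transforms of functions of two variables,
{\em Studia Math.} 50 (1974), 189--201.

\end{thebibliography}

\end{document}
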